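\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{cor*}{Corollary}
\newtheorem{lem}{Lemma}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Or}{\operatorname{O}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\U}{\operatorname{U}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
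\newcommand{\fsu}{\mathfrak{su}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Geometrically formal homogeneous metrics]{Geometrically formal homogeneous metrics with positive Euler characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the homogeneous metrics on compact simply connected manifolds of positive Euler characteristic whose harmonic forms are closed under the wedge product. They are the products of symmetric spaces and copies of the K\"ahler--Einstein twistor space of $G_2/\SO(4)$. We also prove a splitting theorem for geometrically formal homogeneous metrics with non-zero second Betti number. The two results need no curvature assumption and contain the theorem of Amann and Ziller on positively curved homogeneous spaces.
\end{abstract}

\maketitle

On a compact symmetric space every harmonic form is parallel, so the harmonic forms constitute an algebra. Following Kotschick \cite{Ko}, a metric with the latter property is called \emph{geometrically formal}. It is natural to look for further examples among the homogeneous spaces of positive Euler characteristic. All of them are formal in the sense of rational homotopy theory, so Massey products give no obstruction.

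\smallskip

Amann and Ziller \cite{AZ} showed that a geometrically formal homogeneous metric of positive sectional curvature on a simply connected manifold is symmetric, unless the manifold is a rational homology sphere. Their proof goes through the short list of positively curved homogeneous spaces. Without a curvature assumption, the known results mostly concern flag manifolds $G/H$, where $H$ is the centralizer of a torus. Obstructions for many of these, and for some other generalized symmetric spaces, were found in \cite{KT1,KT2,GNO}. Recently Sferruzza \cite{Sf} determined all flag manifolds which carry a geometrically formal metric. His argument starts from a K\"ahler class, which does not exist when $H$ is semisimple.

\smallskip

Let $Z=G_2/\U(2)$ be the twistor space of $G_2/\SO(4)$, with its invariant K\"ahler metric, which is unique up to scale. It has the real cohomology of $\CP^5$, so its harmonic forms are spanned by the powers of the K\"ahler form. Our main result says that $Z$ is the only irreducible example which is not symmetric.

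\begin{thmA}
For a compact simply connected homogeneous Riemannian manifold $M$ with $\chi(M)>0$ the following are equivalent.
\begin{itemize}
\item[(a)] The metric is geometrically formal.
\item[(b)] All harmonic forms are parallel.
\item[(c)] $M$ is a Riemannian product of symmetric spaces and copies of $Z$.
\end{itemize}
\end{thmA}

Only (a) $\Rightarrow$ (c) needs a proof. Our second result makes no assumption on the Euler characteristic.

\begin{thmB}
A compact simply connected homogeneous manifold with a geometrically formal homogeneous metric is diffeomorphic to a product $B\times N$, where $b_2(N)=0$ and $B$ is a Riemannian product of Hermitian symmetric spaces and copies of $Z$. The projection to $B$ is a Riemannian submersion whose horizontal spaces are tangent to the first factor.
\end{thmB}

The theorem of \cite{AZ} follows. Indeed, a simply connected positively curved homogeneous space which is not a rational homology sphere has $\chi>0$ or $b_2>0$, see \cite{WZ}. If $b_2>0$, the volume form of $B$ pulls back to a decomposable harmonic form of constant length. By Bochner's formula the curvatures of the mixed planes then have non-positive sum, so $N$ is a point and again $\chi>0$. Now Theorem A applies, and $Z$ is not on the list of positively curved homogeneous spaces.

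We do not use the computations in \cite{AZ}. For $W^{12}=\Sp(3)/\Sp(1)^3$ and $W^{24}=F_4/\Spin(8)$, the argument in the arXiv version of that paper assumes that there are no invariant forms of positive degree less than $4$, resp.\ $8$. However, the Cartan $3$-form restricts to such a form. Sections \ref{classical} and \ref{cayley} contain new proofs for these two spaces.

\smallskip

Theorem A fails for $\chi=0$, and the splitting in Theorem B need not be isometric. For $n\ge3$ consider
$$\SO(2n)/\U(n-1)=\SO(2n)/\U(n)\times S^{2n-1}.$$
Give the first factor its symmetric metric. Give the sphere over a complex structure $J$ the Berger metric which scales the Hopf circles of $J$ by a fixed factor $\neq1$. The volume form $\nu$ of the sphere does not depend on $J$. Hence the harmonic forms are spanned by $a$ and $a\wedge\nu$, with $a$ harmonic on the first factor, and this homogeneous metric is geometrically formal. Its harmonic $2$-form is not parallel, since the metric on the sphere varies with $J$.

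\smallskip

The flag manifolds in Theorem A are reduced to \cite{Sf}, and the main work concerns semisimple $H$. If $a$ and $a\wedge a$ are coclosed, the Schouten bracket of the dual of $a$ with itself vanishes. In the K\"ahler case this equation was used in \cite{GN}. We observe that, unlike harmonicity, it passes to fixed point sets. Two small fixed point sets then exclude all invariant metrics on all but four spaces, and these four are treated separately.

\smallskip

Section \ref{prelim} sets up the bracket. In Section \ref{flags} we study harmonic $2$-forms and prove Theorem B. Section \ref{classical} treats the classical groups, and Section \ref{exceptional} all but three of the exceptional spaces. The remaining three are the subject of Sections \ref{three} and \ref{cayley}.

\section{Preliminaries}\label{prelim}

From now on \emph{formal} means geometrically formal. Since $M$ is compact and simply connected, we can write $M=G/H$ with $G$ compact, connected and semisimple, and $H$ connected. Fix a biinvariant metric $Q$, let $\fm=\fh^\perp$, and write the metric of $M$ as $g=Q(P\,\cdot,\cdot)$. Harmonic forms are $G$ invariant, so Hodge theory takes place in the finite dimensional complex $(\Lambda^*\fm)^H$. We often omit wedge signs.

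If $\chi(M)>0$, then $H$ contains a maximal torus $T$ of $G$. We denote the root systems by $R_H\subset R_G$. The root planes in $\fm$ are inequivalent under $T$, so $P$ is a scalar on each of them. In particular $M$ is a Riemannian product of homogeneous spaces of simple groups. A product is formal if and only if its factors are, so for Theorem A we may assume that $G$ is simple.

\subsection{The bracket}
Let $e_i$ be a $Q$-orthonormal basis of $\fm$, identified with its dual basis, and let $\iota_i$ be contraction with $e_i$. Let $\gamma=Q([\cdot,\cdot],\cdot)$ be the Cartan $3$-form on $\fm$, with components $\gamma_{ijk}$. The differential and its adjoint with respect to $Q$ are
$$d=-\tfrac12\sum\gamma_{ijk}\,e_ie_j\iota_k,\qquad \delta=-\tfrac12\sum\gamma_{ijk}\,e_k\iota_j\iota_i .$$
For $a$ of even degree this gives
\begin{equation}\label{bracket}
\delta(ab)=(\delta a)b+a\,\delta b+\{a,b\},\qquad \{a,b\}=\sum\gamma_{ijk}\,e_k\wedge\iota_ia\wedge\iota_jb .
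\end{equation}
Set $\hat a=a(P^{-1}\cdot,\dots,P^{-1}\cdot)$. Then $a\mapsto\hat a$ is multiplicative and $\langle a,b\rangle_g=\langle\hat a,b\rangle_Q$. Thus an invariant form $a$ is coclosed for $g$ if and only if $\delta\hat a=0$. Consequently, if $g$ is formal, then
\begin{equation}\label{schouten}
\{\hat a,\hat a\}=0\quad\text{for every harmonic form $a$ of even degree.}
\end{equation}

Let $\Gamma$ be a group of automorphisms of $\fg$ preserving $\fh$, $Q$ and $g$, with fixed subalgebra $\fg'=\fh'+\fm'$. If $a$ is $\Gamma$ invariant, then $v\mapsto a(v,u_1,\dots,u_r)$ is $\Gamma$ invariant for $u_i\in\fm'$. Hence
\begin{equation}\label{fixed}
(\iota_va)|_{\fm'}=0\quad\text{for all } v\perp\fm'.
\end{equation}
It follows that for $\Gamma$ invariant forms, restriction to $\fm'$ commutes with the bracket, as it does with $d$ and with $a\mapsto\hat a$.

\subsection{Harmonic $4$-forms}
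Let $X$ be the identity of $\fm$, regarded as an $\fm$-valued $1$-form, and let $\Omega=[X,X]_\fh$. A symmetric $H$ equivariant endomorphism $c$ of $\fh$ defines the closed Chern--Weil form $p_c=Q(c\,\Omega,\Omega)$. By the Jacobi identity $d\gamma$ is a multiple of $p_{\Id}$. Set
$$\Theta=c\,[X,P^{-2}X]_\fh,\qquad Y=[\Theta,P^{-2}X].$$
Since $P$ is symmetric and commutes with $H$, we have $\hat\Omega=[X,P^{-2}X]_\fh$, and therefore $\iota_v\hat p_c=-4Q(Y,v)$. So $\{\hat p_c,\hat p_c\}=0$ is equivalent to
\begin{equation}\label{main}
Q(X,[Y,Y])=0 .
\end{equation}

Now let $G$ be simple and $H$ semisimple, and fix a decomposition of $\fh$ into ideals $\fh_i$. Unless stated otherwise these are the simple ideals. We call an automorphism of $\fg$ \emph{admissible} if it preserves $g$ and each $\fh_i$.

\begin{lem}\label{restrict}
Let $g$ be formal, and let $\fh'+\fm'$ be the fixed subalgebra of a group of admissible automorphisms. Suppose that every $3$-form invariant under all admissible automorphisms restricts to a multiple of $\gamma$ on $\fm'$. Then there is a linear function $b$ with the following property. Whenever $q$ acts on each $\fh_i$ by a scalar $q_i$, the endomorphism $c=q+b(q)\Id$ of $\fh'$ satisfies \eqref{main} on $\fm'$.
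\end{lem}

\begin{proof}
The harmonic form cohomologous to $p_q$ is $a=p_q+d\beta$ for a unique coexact $\beta$. By uniqueness, $\beta$ is linear in $q$ and invariant under admissible automorphisms. Thus $a$ restricts to $p_c$ on $\fm'$, with $c$ as claimed. Now restrict \eqref{schouten}.
\end{proof}

\section{Harmonic $2$-forms and the flag manifolds}\label{flags}

In this section the rank of $H$ is arbitrary at first.

\begin{lem}\label{split}
Let $g$ be formal and let $\omega\ne0$ be a harmonic $2$-form. Then $\ker\omega$ is tangent to the fibers of a homogeneous fibration $\pi\colon G/H\to B=G/C$ over a flag manifold. The distribution $E=(\ker\omega)^\perp$ is integrable and trivializes $\pi$. Moreover, $\pi$ is a Riemannian submersion onto an invariant K\"ahler metric, and this metric is formal.
\end{lem}

\begin{proof}
Grosjean and Nagy \cite[Section 4]{GN} showed that for a formal metric the polar part of a harmonic $2$-form is harmonic. So we can assume, without changing the kernel, that $\omega=g(J\cdot,\cdot)$, where $J$ vanishes on $\ker\omega$ and is an orthogonal complex structure on $E$.

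As $\fg$ is semisimple, $\omega=Q(\xi,[\cdot,\cdot])$ for some $\xi\in\fg$ commuting with $\fh$. Let $C$ be the centralizer of $\xi$. Then $\omega$ is the pullback of the symplectic form of the adjoint orbit $B=G/C$. If $\dim B=2k$, the form $\omega^k$ is harmonic. Hence the vertical volume form $\nu=*\omega^k/k!$ is closed, and its kernel $E$ is integrable. Since $B$ is simply connected, this flat connection gives $M\simeq B\times C/H$.

Let $L\subset G$ be the stabilizer of the leaf of $E$ through the base point. Then $L/H\simeq B$ has positive Euler characteristic, so $H$ has maximal rank in $L$. Thus $E$ is a sum of inequivalent root planes of $L$, and only one $H$ invariant complex structure on $E$ is compatible with $\omega$. Both $J$ and the invariant K\"ahler structure of $B$ have this property, so they agree. Hence $\pi$ is a Riemannian submersion onto this K\"ahler metric.

Finally, $*\pi^*a=\pm\pi^*(*a)\wedge\nu$ and $d\nu=0$. So $a$ is harmonic on $B$ if and only if $\pi^*a$ is harmonic on $M$, and $B$ is formal.
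\end{proof}

We now prove Theorem A when $G$ is simple and $\fh$ has non-trivial center. There are no invariant $1$-forms, so each $\xi\neq0$ in the center of $\fh$ defines a harmonic $2$-form. In Lemma \ref{split}, $E$ is the $Q$-orthogonal complement of the Lie algebra of $C$. The subalgebra $\fh+E$ contains the ideal $E+[E,E]$ of $\fg$, and hence $C=H$. If the center had dimension at least two, we could choose $\xi$ in the kernel of a root outside $R_H$, contradicting $C=H$. So $M$ is a flag manifold with $b_2=1$, and $g$ is an invariant K\"ahler metric, hence K\"ahler--Einstein.

By \cite[Theorem A]{Sf}, a flag manifold which admits a formal metric is biholomorphic to a product of irreducible Hermitian symmetric spaces and copies of $Z$. K\"ahler--Einstein metrics on a Fano manifold are unique up to scale and automorphisms \cite{BM}. Thus $(M,g)$ is Hermitian symmetric or equal to $Z$.

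\begin{proof}[Proof of Theorem B]
We can assume $b_2(M)>0$. Apply Lemma \ref{split} to a harmonic $2$-form $\omega$ of maximal rank $2k$, and set $N=C/H$. By the case just proved, $B$ is a product as claimed. If $b_2(N)>0$, some harmonic $2$-form $\omega'$ is non-zero on the fibers. Then $\omega^k\omega'\ne0$, so $\omega+t\omega'$ has rank greater than $2k$ for small $t\neq0$, which is impossible.
\end{proof}

\section{The real and quaternionic flag manifolds}\label{classical}

From now on $G$ is simple and $H$ is semisimple of maximal rank. If $G/H$ is a symmetric pair or $G_2/\SU(3)=S^6$, the isotropy representation is irreducible and $g$ is symmetric. We must show that in all other cases no invariant metric is formal. By \cite{BS,Dy}, the other cases with $G$ classical are
$$\SO(n)/\SO(n_1)\cdots\SO(n_k)\quad\text{and}\quad \Sp(n)/\Sp(n_1)\cdots\Sp(n_k),\qquad k\ge3,$$
where $n=\sum n_i$. In the first family no $n_i$ equals $2$ and at most one is odd.

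\subsection{Two models}
We solve \eqref{main} for the pairs
$$(\fso(6),\ \fso(3)+\fso(2))\qquad\text{and}\qquad(\fsp(3),\ 3\,\fsp(1)).$$
In both cases write matrices in $3\times3$ block form, with block sizes $(3,2,1)$, resp.\ $(1,1,1)$. Then $\fm$ consists of the off-diagonal blocks $X_{ij}$. Assume that $P^{-2}$ is a scalar $t_{ij}=t_{ji}>0$ on $X_{ij}$, and that $c$ is a scalar $c_i$ on the $i$-th diagonal block. In the real case $c_3$ plays no role.

\begin{lem}\label{models}
In the real model, \eqref{main} implies $c_1=c_2=0$. In the quaternionic model, the set of solutions $(c_1,c_2,c_3)$ of \eqref{main} contains no $2$-dimensional linear subspace.
\end{lem}

\begin{proof}
Put $x=X_{12}$, $y=X_{23}$, $z=X_{31}$ and $\bar x=X_{21}=-x^*$, and define $\bar y,\bar z$ in the same way. Up to a constant factor, $\Theta$ has diagonal blocks $c_i\sum_jt_{ij}X_{ij}X_{ji}$. With
$$r_{ij}=(c_i-c_j)t_{ij}^2,\qquad s_i=c_it_{ij}t_{ik}\qquad(i,j,k\text{ distinct})$$
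we obtain
\begin{align*}
Y_{12}&=r_{12}\,x\bar xx+s_1\,\bar zzx-s_2\,xy\bar y,\\
Y_{23}&=r_{23}\,y\bar yy+s_2\,\bar xxy-s_3\,yz\bar z,\\
Y_{31}&=r_{31}\,z\bar zz+s_3\,\bar yyz-s_1\,zx\bar x.
\end{align*}
Equation \eqref{main} says that $\re\tr(Y_{12}Y_{23}z+xY_{23}Y_{31}+Y_{12}yY_{31})=0$. Its components of degree $(5,1,1)$ and $(3,1,3)$ in $(x,y,z)$ are
\begin{gather}
\big(r_{12}(s_2-s_1)-s_1s_2\big)\re\tr\big(x(\bar xx)^2yz\big)=0,\label{e1}\\
\big(r_{12}r_{31}-r_{12}s_3+r_{31}s_2+s_1s_2+s_1s_3\big)\,w=s_1^2\,w',\label{e2}
\end{gather}
where $w=\re\tr(\bar zz\,x\bar x\,xyz)$ and $w'=\re\tr(x\bar x\,\bar zz\,xyz)$.

\emph{The real model.} Here $z$ is a row of $1$-forms, so $z\bar z=0$ and $w=0$. With $(u_1,u_2)=zx$ we have
$$w'=\pm(u_1^2+u_2^2)(u_1y_1+u_2y_2),$$
which is non-zero since $u_1^3\ne0$. So \eqref{e2} gives $c_1=0$. Next, $(\bar xx)^2=-\tau^2\Id$, where $\tau=\sum_ix_{i1}x_{i2}$ is a symplectic form on $\R^6$. Hence the trace in \eqref{e1} is non-zero. Thus $r_{12}s_2=0$, that is, $c_2=0$.

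\emph{The quaternionic model.} Let $I_1,I_2,I_3$ be the imaginary units and $x=x_0+\sum x_iI_i$. Write $u=x\bar x=\sum u_iI_i$ and $v=\bar zz=\sum v_iI_i$. Then $u_i=2(x_0x_i+x_jx_k)$ for $i,j,k$ cyclic, and
$$I_iu_ix=2\big(x_0(x_2x_3I_1+x_3x_1I_2+x_1x_2I_3)-x_1x_2x_3\big)$$
is independent of $i$. Hence $u_ix=\frac13I_i^{-1}ux$, and by conjugation $zv_j=\frac13zvI_j^{-1}$. It follows that $w=\re(zv\,ux\,y)\ne0$ and
$$w'=\re(zuvxy)=\tfrac19\sum_{i,j}\re\big(zv\,I_j^{-1}I_iI_jI_i^{-1}\,ux\,y\big)=-\tfrac13w .$$
If $c_2=c_3=0$, then \eqref{e2} becomes $\frac23s_1^2=0$. By symmetry, no solution has exactly one non-zero entry. Number the blocks so that $t_{23}$ is the largest of the $t_{ij}$. If $c_1=0$, then \eqref{e2} becomes
$$c_2c_3\,(t_{12}^{-1}+t_{13}^{-1}-t_{23}^{-1})=0,$$
so $c_2c_3=0$. Hence the plane $c_1=0$ contains no non-zero solution, which proves the claim.
\end{proof}

In both models the Cartan form is, up to scale, the only $3$-form invariant under $\Or(3)\times\Or(2)\times\Or(1)$, resp.\ $\Sp(1)^3$. Indeed, the centers of these groups force degree $(1,1,1)$ in $(x,y,z)$, and there the only invariant is $\re\tr(xyz)$.

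\subsection{The real flag manifolds}
Here we take $\fh_i=\fso(n_i)$, and we can assume $n_1,n_2\ge4$. The summands $\R^{n_i}\otimes\R^{n_j}$ of $\fm$ are irreducible and inequivalent, so $\Or(n_1)\times\dots\times\Or(n_k)$ acts by admissible automorphisms. Choose three, two and one coordinates from the first three blocks. The diagonal sign matrices which are trivial on these six coordinates have the real model as their fixed subalgebra. If $g$ were formal, Lemmas \ref{restrict} and \ref{models} would give $q_1=q_2$ for every $q$, which is absurd.

\subsection{A criterion in terms of roots}
By a \emph{subsystem} of $R_G$ we mean the set of all roots in a sublattice of the root lattice. In the simply laced case every chain of roots with Dynkin diagram $A_5$ generates a subsystem of type $A_5$.

\begin{lem}\label{criterion}
No invariant metric on $G/H$ is formal if $R_G$ contains one of the following.
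\begin{itemize}
\item[(R)] A subsystem $A_5$ meeting $R_H$ in $A_2+A_1$, where the two summands belong to different simple ideals of $\fh$.
\item[(Q)] A subsystem $A_5$ meeting $R_H$ in $3A_1$, or a subsystem $C_3$ meeting $R_H$ in its long roots $3A_1$, where the summands belong to three different simple ideals of $\fh$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\Gamma_0\subset T$ be the common kernel of the roots of the subsystem. Its fixed subalgebra is $\mathfrak t+\fsu(6)$ or $\mathfrak t+\fsp(3)$. In the second case this is the quaternionic model, up to a central summand contained in $\fh$.

In the first case $\fh$ meets $\fsu(6)$ in the block diagonal matrices with blocks $(3,2,1)$ or $(2,2,2)$. Let $\sigma$ be an automorphism of $\fg$ which is $-1$ on $\mathfrak t$. It preserves every root plane and is therefore admissible. After composing with an element of $T$, it acts on $\fsu(6)$ by complex conjugation. In case (R), the fixed subalgebra of $\Gamma_0$ and $\sigma$ is the real model, on which $\Or(3)\times\Or(2)\times\Or(1)$ acts through elements of $H$. In case (Q), let $j\in H$ be block diagonal with three blocks $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Then the fixed subalgebra of $\Gamma_0$ and $\Ad(j)\sigma$ is the quaternionic model.

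Suppose that $g$ is formal, and apply Lemma \ref{restrict}. In case (R) we get $q_1=q_2$ for all $q$. In case (Q) the solutions $(q_1+b,q_2+b,q_3+b)$ form a linear space of dimension at least two. The first is absurd and the second contradicts Lemma \ref{models}.
\end{proof}

The quaternionic flag manifolds, including $W^{12}$, satisfy (Q): take the $C_3$ on three coordinates from different blocks. This completes the classical case.

\section{The exceptional groups}\label{exceptional}

By \cite{BS,Dy} the spaces which remain are those in Table \ref{list}, where a tilde denotes short roots.

\begin{table}[ht]
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|l}
$G$ & $H$\\ \hline
$F_4$ & $D_4,\ A_2\tilde A_2,\ A_3\tilde A_1,\ B_2A_1^2,\ A_1^4$\\
$E_6$ & $A_2^3$\\
$E_7$ & $A_5A_2$;\quad $D_2D_4A_1,\ D_3^2A_1,\ D_2^3A_1$\\
$E_8$ & $A_8,\ A_7A_1,\ A_4^2,\ E_6A_2,\ A_5A_2A_1,\ A_2^4$;\\
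 & $D_2D_6,\ D_3D_5,\ D_4^2,\ D_2^2D_4,\ D_2D_3^2,\ D_2^4$
\end{tabular}
\end{center}
\vspace{0.2cm}
\caption{The remaining subgroups, with $D_2=A_1^2$ and $D_3=A_3$}\label{list}
\end{table}

\subsection{Spaces satisfying (R) or (Q)}
To verify (R) it suffices to find a chain $\beta_1,\dots,\beta_5$ of type $A_5$ with the following properties. The roots $\beta_1,\beta_2$ belong to one simple ideal of $\fh$ and $\beta_4$ to another, and none of $\beta_3$, $\beta_5$, $\beta_3+\beta_4+\beta_5$ lies in $R_H$.

\smallskip

(1) The groups after the semicolons are block subgroups of $D_6A_1\subset E_7$ and $D_8\subset E_8$. Let $\pm e_i\pm e_j$ be the roots of $D_n$, $n=6,8$. If there are at least three $D$-blocks, take two coordinates from each of three blocks. The $A_5$ on these coordinates satisfies (Q). If the blocks are $D_pD_{n-p}$ with $p\le n-p$, then (R) holds for the chain
$$e_n-e_{n-1},\quad e_{n-1}-e_{n-2},\quad e_{n-2}-e_2,\quad e_2-e_1,\quad\beta_5 .$$
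Here $\beta_5$ is a half spin root with coefficient $\frac12$ at $e_1$ and $-\frac12$ at $e_2,e_{n-2},e_{n-1},e_n$. It exists because the sign at $e_3$ is free.

\smallskip

(2) For $E_7/A_5A_2$, $E_8/A_7A_1$ and $E_8/A_4^2$ we have $\fh=\fsu(m)+\fsu(n)$ with $(m,n)=(6,3),(8,2),(5,5)$. The subalgebra $\fh_\C$ is the degree zero part of a grading by $\Z_3,\Z_4,\Z_5$, whose degree one part is $\Lambda^2\C^m\otimes\C^n$. Let $f_i$ and $h_k$ be the weights of $\C^m$ and $\C^n$. Then
$$\langle f_i+f_j+h_k,\ f_{i'}+f_{j'}+h_{k'}\rangle=|\{i,j\}\cap\{i',j'\}|+\delta_{kk'}-1 .$$
So (R) holds for the chains
\begin{align*}
&f_1-f_2,\quad f_2-f_3,\quad f_3+f_4+h_2,\quad h_1-h_2,\quad f_5+f_6+h_2&&(m=6,8),\\
&h_1-h_2,\quad h_2-h_3,\quad h_3+f_1+f_3,\quad f_2-f_3,\quad h_4+f_3+f_4&&(m=5).
\end{align*}

(3) In $E_8/E_6A_2$ and $E_8/A_5A_2A_1$, the $E_7$ orthogonal to a root of $E_6$, resp.\ of $A_1$, meets $R_H$ in $A_5+A_2$. These two summands lie in different ideals of $\fh$, so (R) holds by (2).

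\smallskip

(4) For $E_6/A_2^3$, the roots outside $R_H$ are the weights of $\C^3\otimes\C^3\otimes\C^3$ and its dual. The $A_5$ orthogonal to one of them contains exactly one $A_1$ from each factor, so (Q) holds. The same subsystem works for $E_8/A_2^4$, since $A_2^4\subset E_6A_2$.

\smallskip

(5) For $F_4/B_2A_1^2$ and $F_4/A_1^4$, use the standard coordinates. Then $R_H$ consists of $\pm e_1\pm e_2$, $\pm e_3\pm e_4$ and, in the first case, $\pm e_3,\pm e_4$. The $C_3$ orthogonal to $e_3+e_4$ satisfies (Q).

\smallskip

This leaves $F_4/A_3\tilde A_1$, $F_4/A_2\tilde A_2$, $E_8/A_8$ and $F_4/D_4$.

\subsection{The space $F_4/\Spin(6)\cdot\Spin(3)$}
Here $H\subset\Spin(9)$, and $\fm=\fp+S$ with irreducible summands $\fp=\R^6\otimes\R^3\subset\fso(9)$ and the spin module $S=\R^{16}$. The preimage $H'\subset\Spin(9)$ of $\mathrm S(\Or(6)\times\Or(3))$ acts by admissible automorphisms. It has no invariants in $\Lambda^3\fp$, nor in odd degree in $S$. Furthermore, $\fp$ occurs exactly once in the $H'$ module $\Lambda^2S=\Lambda^2\R^9+\Lambda^3\R^9$. So $\gamma$ spans the $H'$ invariant $3$-forms, and Lemma \ref{restrict} applies with $\fm'=\fm$. It suffices to show that \eqref{main} forces the eigenvalues $c_1,c_2$ of $c$ on $\fso(6)$, $\fso(3)$ to vanish.

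Let $e_i$ and $f_a$ be the standard bases of $\R^6$ and $\R^3$. Restrict \eqref{main} to the subspace $(\R^5\otimes\R^2)+\R(e_6\otimes f_3)+S$, and write $X=\xi+\eta+\psi$ accordingly. The part of $\Theta$ not involving $\psi$ is a positive multiple of $\Theta_0=c[\xi,\xi]$, and $\eta$ commutes with $\xi$ and $\Theta_0$. Hence the terms of $Y$ of degree at most one in $\psi$ do not involve $\eta$. Let $\rho$ be the spin representation. The component of \eqref{main} of degree $(4,1,2)$ in $(\xi,\eta,\psi)$ is then
$$Q\big(\eta,[\rho(\Theta_0)\psi,\rho(\Theta_0)\psi]\big)=\pm Q\big(\rho(\eta)\rho(\Theta_0)^2\psi,\psi\big)=0 .$$
Since $\rho(\eta)\rho(\Theta_0)^2$ is skew symmetric and $\rho(e_6\otimes f_3)$ is invertible, $\rho(\Theta_0)^2=0$. The even Clifford algebra of $\R^9$ acts faithfully on $S$. So the square of
$$c_1\sum_{i<j}\sum_a\xi_{ia}\xi_{ja}\;e_ie_j+c_2\sum_i\xi_{i1}\xi_{i2}\;f_1f_2$$
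vanishes in the Clifford algebra. Its coefficient at $e_1e_2e_3e_4$ contains the monomial $6c_1^2\,\xi_{11}\xi_{21}\xi_{31}\xi_{41}$, so $c_1=0$. Its scalar part is then $-c_2^2(\sum_i\xi_{i1}\xi_{i2})^2$, so $c_2=0$.

\section{The spaces $F_4/\SU(3)\cdot\SU(3)$ and $E_8/\SU(9)$}\label{three}

These two spaces are $3$-symmetric and isotropy irreducible, so we can assume $g=Q$. We have $\fm_\C=\fm^++\fm^-$ with $[\fm^\pm,\fm^\pm]\subset\fm^\mp$ and $[\fm^+,\fm^-]\subset\fh_\C$. Let $J$ be the corresponding almost complex structure, $\omega$ its K\"ahler form, and $\Lambda$ the adjoint of multiplication by $\omega$. On invariant forms $d=\mu+\bar\mu$, where $\mu$ has bidegree $(2,-1)$.

We first show that $\Lambda b$ is closed for every harmonic form $b$. This is an instance of the nearly K\"ahler identities of \cite{Ve,AKMM}, and we include the short proof. The form $\gamma$ has type $(3,0)+(0,3)$, and $\delta\omega=0$ since there are no invariant $1$-forms. So \eqref{bracket} gives
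$$\delta(\omega b)-\omega\,\delta b=\{\omega,b\}=\pm2i(\mu-\bar\mu)b .$$
Taking adjoints and separating bidegrees, $[\Lambda,\mu]$ and $[\Lambda,\bar\mu]$ are non-zero multiples of $\bar\mu^*$ and $\mu^*$. Commuting $\Lambda$ with $\mu^2=0$ gives $\mu\bar\mu^*+\bar\mu^*\mu=0$. Hence the Laplacian of $d$ is the sum of those of $\mu$ and $\bar\mu$. A harmonic form $b$ is therefore killed by $\mu,\bar\mu,\mu^*,\bar\mu^*$, and so $d\Lambda b=0$.

Suppose now that $g$ is formal. For harmonic $b,b'$ with $\deg b=\deg b'+2$, the form $b'\wedge*b$ is harmonic of degree $\dim M-2$. It vanishes because $b_2(M)=0$. Thus $\langle\Lambda b,b'\rangle=\langle b,\omega b'\rangle=0$, and we conclude:
\begin{equation}\label{exact}
\Lambda b\ \text{ is exact for every harmonic form } b .
\end{equation}

We contradict this by means of the failure of the Leibniz rule for $\Lambda$, which was also used in \cite{GN,Sf}. Let $r=2k-1$, and consider a subsystem $A_r$ meeting $R_H$ in $A_{r-1}$. It defines a fixed point set $\CP^r=\SU(r+1)/\U(r)$ with $J$ invariant tangent space $\fm'$. Exact invariant forms vanish on $\fm'$, since $[\fm',\fm']\subset\fh$. A harmonic $2k$-form $a$ restricts to $\lambda\omega^k$ for some $\lambda\in\R$.

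The form $\Lambda(a^2)-2a\Lambda a$ is a sum of products $\iota_va\wedge\iota_{Jv}a$. By \eqref{fixed} its restriction to $\fm'$ can be computed within $\fm'$, where $\Lambda\omega^j=j(r-j+1)\omega^{j-1}$. This gives
$$\big(\Lambda(a^2)-2a\Lambda a\big)|_{\fm'}=-2k^2\lambda^2\,\omega^{2k-1}|_{\fm'} .$$
The left side vanishes by \eqref{exact}, so $\lambda=0$. It therefore suffices to find a class in $H^{2k}(M)$ which is non-zero on such a $\CP^{2k-1}$. We use characteristic classes, given by $H$ invariant polynomials. Let $y_0$ be the coordinate of the maximal torus of $\SU(r+1)$ which is fixed by the Weyl group of $\U(r)$. It generates $H^*(\CP^r)$.

For $F_4$ take $k=2$, and let $A_3$ be a subsystem of long roots containing the long $A_2$. Take the squared length of the projection of $\fh$ onto its short root ideal. On the torus of $\SU(4)$ this is a positive multiple of $y_0^2$, so its class is non-zero on $\CP^3$.

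For $E_8$ take $k=3$. Let $x_1,\dots,x_9$ be the usual coordinates on the torus of $\SU(9)$. The roots $x_1+x_2+x_j$, $3\le j\le7$, generate an $A_5$ meeting $R_H$ in $A_4$. On its torus, with coordinates $y_0,y_3,\dots,y_7$ of sum zero, we have
$$x_1=x_2=-\tfrac23y_0,\qquad x_j=y_j+\tfrac13y_0,\qquad x_8=x_9=\tfrac13y_0 .$$
Modulo the symmetric polynomials in the $y_i$ this gives
$$\sum x_i^3=\tfrac1{27}(-16+6-64+2)\,y_0^3=-\tfrac83y_0^3,$$
which is non-zero on $\CP^5$. So neither space is formal.

\section{The flag manifold $W^{24}$}\label{cayley}

For $F_4/\Spin(8)$ we have $\fm=V_1+V_2+V_3$, the sum of the three $8$-dimensional representations. The bracket $V_i\times V_j\to V_k$ is the triality map, and $[V_i,V_i]\subset\fh$. Scale $Q$ so that $|[x,y]|=|x||y|$ for $x\in V_i$, $y\in V_j$, $i\ne j$. All norms below refer to $Q$.

Forms have a type $(k_1,k_2,k_3)$, and $d=d_1+d_2+d_3$, where $d_i$ lowers $k_i$ and raises the other two degrees by one. Let $\delta_i$ be the adjoint of $d_i$. We use the standard decompositions
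$$\Lambda^2V_i=\fso(8),\qquad V_2\otimes V_3=V_1+\Lambda^3V_1,\qquad\Lambda^4V_1=S^2_0V_2+S^2_0V_3,$$
and the fact that $\fso(8)\otimes\fso(8)$ contains each $S_0^2V_i$ once. They show that the invariant forms of each of the types $(8,0,0)$, $(6,2,0)$, $(4,4,0)$, $(5,1,1)$ form a line. Those of type $(4,2,2)$ form a plane $D$.

\subsection{A basis}
For an invariant form $a$ of type $(k,l,0)$ we claim that
\begin{equation}\label{casimir}
|d_1a|^2=\big(k(8-l)+2k(8-k)\big)|a|^2 .
\end{equation}
Let $x,x'$ run through an orthonormal basis of $V_1$ and $z$ through one of $V_3$. Write $\theta_v$ for multiplication by $v$. Then $|d_1a|^2=\sum_z|E_za|^2$ with $E_z=\sum_x\theta_{[z,x]}\iota_x$, and
$$\sum_zE_z^*E_z=\sum_{x,x'}\theta_{x'}\iota_x\sum_z\iota_{[z,x']}\theta_{[z,x]} .$$
The terms with $x=x'$ give $k(8-l)$. For $x\ne x'$, the inner sum is the action of the Clifford product $\pm xx'$ on $\Lambda^*V_2$, which is twice the action of $\pm x\wedge x'\in\fso(8)$. Since $a$ is invariant, these terms add up to $\pm2$ times the Casimir eigenvalue $k(8-k)$ of $\Lambda^kV_1$. The sign does not depend on $(k,l)$. It is positive, as otherwise $|d_1a|^2<0$ for type $(2,6,0)$.

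The group $N(H)/H=S_3$ acts on the invariant forms, permuting the $V_i$. The transposition $\tau_k$ fixing $k$ is represented in the subgroup $\Spin(9)$ with Lie algebra $\fh+V_k$, and it reverses the orientation of $V_k$. Let $u_3$ be the pullback of the invariant $8$-form of the Cayley plane $F_4/\Spin(9)$ with tangent space $V_1+V_2$. It is closed and fixed by $\tau_3$. It is also self-dual on $V_1+V_2$ for a suitable orientation, since the Cayley plane has $b_8=1$.

Let $A_1,B_{12},C_3$ be the components of $u_3$ of type $(8,0,0)$, $(6,2,0)$, $(4,4,0)$. For $\pi\in S_3$ put
$$A_{\pi1}=\sgn(\pi)\,\pi A_1,\qquad B_{\pi1,\pi2}=\sgn(\pi)\,\pi B_{12},\qquad C_{\pi3}=\pi C_3 .$$
The $S_3$ orbit of $u_3$ then consists of the forms
$$u_k=A_i+B_{ij}+C_k-B_{ji}-A_j,\qquad (i,j,k)\text{ cyclic}.$$
From $du_3=0$ we get $d_1A_1=-d_2B_{12}$ and $d_1B_{12}=-d_2C_3$. By \eqref{casimir}, $64|A_1|^2=28|B_{12}|^2$ and $60|B_{12}|^2=48|C_3|^2$. So we can normalize
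$$|A_i|^2=7,\qquad|B_{ij}|^2=16,\qquad|C_k|^2=20 .$$

For an invariant $8$-form $a$, let $a_i,b_{ij},c_k$ be its coefficients at $A_i,B_{ij},C_k$. Set $\eps_i=b_{ij}-b_{ik}$ for $(i,j,k)$ cyclic. If $a$ is closed, the component of $da$ of type $(7,1,1)$ and its permutations give
\begin{equation}\label{closed}
a_i=b_{ij}+b_{ik}.
\end{equation}

\subsection{The harmonic forms}
We do not need to know them completely. The following property holds for every invariant metric.

\begin{lem}\label{convex}
If $a$ is a real or complex harmonic $8$-form, then $\eps_i$ is a convex combination of $a_i$, $-a_i$ and $c_j+c_k$.
\end{lem}

\begin{proof}
We can assume $i=1$. Let $\beta=\delta_3B_{12}$, which has type $(5,1,1)$. The Hodge star of $V_2$ turns $\delta_3$ on type $(6,2,0)$ into $\pm d_1$ on type $(6,6,0)$, so $\beta\ne0$ by \eqref{casimir}. By \eqref{closed},
$$d\beta=d_1\beta+\rho\,(B_{12}-B_{13}),\qquad\rho=|\beta|^2/16>0 .$$
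Since $\tau_1\beta=\pm\beta$, this shows that $\tau_1$ fixes $\beta$ and $d_1\beta\in D$. Moreover $d_3d_1\beta=-\rho\,d_1B_{12}\ne0$.

Now $\tau_1$ acts on $D$ as a reflection, since it interchanges the two summands of $\Lambda^4V_1$. The subspace $K=\ker d_2\cap\ker d_3$ of $D$ is $\tau_1$ invariant and does not contain $d_1\beta$. Hence $K\perp d_1\beta$.

Consider the functional $\ell(a)=\langle a,d_1\beta\rangle_Q$ on closed invariant $8$-forms. Suppose that $b_{12}=b_{13}=c_2=c_3=0$. Then the components of $da=0$ of type $(5,3,1)$ and $(5,1,3)$ show that the $D$ component of $a$ lies in $K$, and so $\ell(a)=0$. Thus $\ell$ is a linear combination of these four coefficients. Being $\tau_1$ invariant, it has the form $\kappa\eps_1-\kappa'(c_2+c_3)$. Evaluating on $u_3$ gives $\kappa=\kappa'$, and evaluating on $d\beta$ gives $\kappa>0$.

Let $P^{-2}=t_i$ on $V_i$. For harmonic $a$, the equation $\langle\hat a,d\beta\rangle_Q=0$ reads
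$$16\rho\,t_1^3(t_2b_{12}-t_3b_{13})+t_1^2t_2t_3\,\kappa\,(\eps_1-c_2-c_3)=0 .$$
By \eqref{closed}, $2b_{12}=\eps_1+a_1$ and $-2b_{13}=\eps_1-a_1$. So a combination of $\eps_1+a_1$, $\eps_1-a_1$ and $\eps_1-c_2-c_3$ with positive coefficients vanishes.
\end{proof}

\subsection{The contradiction}
Suppose that $g$ is formal. Let $\zeta=e^{2\pi i/3}$, and let $a$ be the harmonic form cohomologous to $3^{-1/2}\sum\zeta^ku_k$. The class of $a\wedge\bar a$ is invariant under $\Z_3\subset S_3$. The free quotient $W^{24}/\Z_3$ is orientable, has Euler characteristic $2$, and has no real cohomology in odd degrees. It therefore has none in degree $16$. So the harmonic form $a\wedge\bar a$ is exact, and hence zero.

We regard the coefficients of $a$ as vectors in $\C=\R^2$, with its Euclidean inner product. Exact invariant forms vanish on each $V_i$, so the $a_i$ can be read off from the $u_k$. They are unit vectors with $a_i\cdot a_j=-\frac12$ for $i\neq j$. Restricting $a\wedge\bar a=0$ to $V_i+V_j$ and using the self-duality of $u_k$, we obtain
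$$-14\,a_i\cdot a_j-32\,b_{ij}\cdot b_{ji}+20|c_k|^2=0 .$$
For $(i,j,k)$ cyclic we have $2b_{ij}=a_i+\eps_i$ and $2b_{ji}=a_j-\eps_j$. Summing the three equations gives
\begin{equation}\label{F}
F:=\sum_{i}(a_i+\eps_i)\cdot(a_{i+1}-\eps_{i+1})=\tfrac{21}8+\tfrac52\sum|c_k|^2 ,
\end{equation}
with indices modulo $3$. On the other hand,
$$F=-\tfrac32+\sum_i\eps_i\cdot(a_{i+1}-a_{i-1})-\sum_{i<j}\eps_i\cdot\eps_j$$
is affine in each $\eps_i$. By Lemma \ref{convex}, $F$ is at most its maximum over the choices $\eps_i\in\{a_i,-a_i,c_j+c_k\}$.

Fix such a choice. Let $I$ be the set of indices with $\eps_i=c_j+c_k$, and let $m=|I|$. For $i\notin I$ we have $\eps_i\perp a_{i+1}-a_{i-1}$. For $i\in I$ put
$$w_i=a_{i+1}-a_{i-1}-\sum_{j\notin I}\eps_j,$$
so that $|w_i|\le\sqrt3+3-m$. We use $\eps_i\cdot w_i\le|\eps_i|^2+\frac14|w_i|^2$ together with
$$\sum_{i\in I}|\eps_i|^2-\sum_{i<j\in I}\eps_i\cdot\eps_j\le2\sum|c_k|^2 .$$
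The last inequality holds because, for $m\geq1$, its left side is at most $\sum|c_k|^2$ plus terms $\pm c_i\cdot c_j$, one for each pair, if $m=2,3$, and equals $|c_j+c_k|^2$ if $m=1$. This gives
$$F\le-\frac32+\frac12\binom{3-m}2+\frac m4\big(\sqrt3+3-m\big)^2+2\sum|c_k|^2 .$$
For $m=0,1,2,3$ the constant term is $0$, $\frac34+\sqrt3$, $\frac12+\sqrt3$, $\frac34$. Each of these is less than $\frac{21}8$, contradicting \eqref{F}.

\smallskip

Hence no invariant metric on $W^{24}$ is formal, and the proof of Theorem A is complete.

\bigskip

We close with two questions which we could not settle. The first is to classify the formal homogeneous metrics with $\chi=b_2=0$, of which there are many \cite{KT2}. The second is whether the spaces in Sections \ref{classical}--\ref{cayley} admit formal metrics which are not homogeneous.

For flag manifolds, such metrics are excluded in \cite{Sf} by showing that the cohomology ring does not embed in an exterior algebra. This cannot work for $W^{12}$. Its cohomology is generated by the real and imaginary parts of a complex class $z$ of degree $4$, with relations $z\bar z=0$ and $z^3=\bar z^3$. On $\R^2\oplus\R^2\oplus\R^2\oplus\C^3$, let $\sigma_i$ be the three area forms and $w_i$ the complex coordinate $1$-forms. Then
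$$z=\sigma_1\,w_1w_2+\sigma_2\,\bar w_1w_3+\sigma_3\,\bar w_2\bar w_3$$
satisfies $z\bar z=0$ and $z^3\ne0$. After a change of phase, it defines an embedding $H^*(W^{12};\R)\subset\Lambda^*\R^{12}$.

\end{document}
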